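\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\vol}{vol}

\title{A short proof of Adrian's realization of the Langlands correspondence for $\PGL(2,F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a $p$-adic field with $p$ odd. Adrian showed that a Harish-Chandra type formula, built from a genuine character of a double cover of an elliptic torus, singles out one supercuspidal representation of $\PGL(2,F)$, and that this realizes the local Langlands correspondence. We give a short proof that starts from the $\varepsilon$-factors defining the correspondence. They express the character as an integral over a circle, and only two small arcs of the circle contribute. The proof uses no compact induction, rectifier, character table or Deligne--Lusztig theory, and no Weil index is evaluated. We also determine exactly when the constant in the formula can be left unspecified.
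\end{abstract}

\section{Introduction}

The purpose of this paper is to give a simpler proof of the main results of \cite[Theorems 1.3 and 1.4]{adrian}. Throughout, $F$ is a finite extension of $\mathbb{Q}_p$ with $p\neq 2$, and supercuspidal representations are irreducible.

Classically, an admissible character $\chi$ of a quadratic extension $E/F$ produces both a parameter $\Ind_{W_E}^{W_F}\chi$ and, by compact induction, a supercuspidal representation of $\GL(2,F)$. The two correspond only after $\chi$ is twisted on one side by a character called the rectifier \cite[\S34]{bh}. Over $\mathbb{R}$, such corrections are avoided by passing to a double cover of the torus and specifying a representation by its character \cite{adamsvogan}. Adrian's theorems say that the same can be done for $\PGL(2,F)$.

To state them, let $T$ be an elliptic maximal torus of $\PGL(2)$ with splitting field $E=F(\sqrt\zeta)$, and let $\aleph$ be the quadratic character of $F^*$ attached to $E/F$. Choose a character $\tilde\tau$ of $E^*$ extending $\aleph$, and put $\tau=\tilde\tau\,|\cdot|$, where $|\cdot|$ extends the normalized absolute value of $F$. Choose a positive system $\Delta^+=\{2\rho\}$, and put $\Delta^0(z,\Delta^+)=1-2\rho(z)^{-1}$.

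\begin{definition}[Adrian]
Set
$$T(F)_{\tau\circ\rho}=\{(z,c)\in T(F)\times\mathbb{C}^*:\ c^2=\tau(2\rho(z))\},\qquad (\tau\circ\rho)(z,c)=c.$$
The nontrivial element $s$ of the Weyl group $W$ acts by
$${}^s(z,c)=(z^{-1},c\,\tau(2\rho(z))^{-1})=(z,c)^{-1}.$$
Put $\epsilon(1)=1$ and $\epsilon(s)=\aleph(-1)$, which is the Hilbert symbol $(-1,\zeta)$. A character $\tilde\chi$ of $T(F)_{\tau\circ\rho}$ is \emph{genuine} if $\tilde\chi(1,-1)=-1$. For such a character, and for $z\in T(F)^{reg}$ with either lift $\tilde z$, put
$$\Phi_{\tilde\chi}(z)=\frac{\sum_{s\in W}\epsilon(s)\,\tilde\chi({}^s\tilde z)}{\tau(\Delta^0(z,\Delta^+))\,(\tau\circ\rho)(\tilde z)}.$$
\end{definition}

The depth $n(z)$ of an element is defined in section \ref{notation}. Regular genuine characters, and the assignment $\varphi\mapsto\tilde\chi$ of such a character to an irreducible parameter $\varphi:W_F\to\SL(2,\mathbb{C})$, are defined in section \ref{setup}. We write $\theta_\pi$ for the character of $\pi$, and $\eta$ for the unramified quadratic character of $F^*$.

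\begin{theorem}\label{main1}
Let $\tilde\chi$ be a regular genuine character of $T(F)_{\tau\circ\rho}$, and let $\epsilon=\epsilon(\tilde\chi,\Delta^+,\tau)$ be the nonzero constant of definition \ref{constant}.
\begin{enumerate}
\item[(i)] Exactly one supercuspidal representation $\pi=\pi(\tilde\chi)$ of $\PGL(2,F)$ satisfies
\begin{equation}\label{eq:main}
\theta_\pi(z)=\epsilon\,\Phi_{\tilde\chi}(z)\quad\text{for all }z\in T(F)^{reg}\text{ with }0\le n(z)\le r/2,
\end{equation}
where $r$ is the depth of $\pi$. It is already determined by the equations with $n(z)=0$. No other constant satisfies \eqref{eq:main} for this $\pi$, and $\epsilon$ depends only on $\tilde\chi$, $\Delta^+$ and $\tau$.
\item[(ii)] As $T$ and $\tilde\chi$ vary, every supercuspidal representation of $\PGL(2,F)$ occurs.
\item[(iii)] Regard both the nonzero constant and the supercuspidal representation in \eqref{eq:main} as unknowns. If $\pi(\tilde\chi)$ does not have depth $1/2$, then $(\epsilon,\pi(\tilde\chi))$ is the only solution. If it has depth $1/2$, there is exactly one more, namely $(-\epsilon,\pi(\tilde\chi)\otimes\eta)$.
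\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2}
The composite $\varphi\mapsto\tilde\chi\mapsto\pi(\tilde\chi)$ is the local Langlands correspondence for supercuspidal representations of $\PGL(2,F)$.
\end{theorem}

The statement in \cite{adrian} speaks of a unique constant and a unique representation. The proof there first fixes the constant and then shows that the representation is unique, as in (i). Part (iii) settles the stronger reading in which the pair is to be unique: it is false in depth $1/2$ and true in every other depth.

Let us compare the available proofs. Adrian starts from the rectifier, from DeBacker's character formulas \cite{debacker} and from Deligne--Lusztig theory. He matches their signs case by case through computations of Weil indices, and proves uniqueness by going through the possible pairs of tori. Kaletha \cite{kaletha} has since defined double covers of tori for all reductive groups. Fintzen and Kaletha \cite{fk} construct supercuspidal representations directly from genuine data and compute their characters at shallow elements, using a version of Yu's construction and a covering group of a finite symplectic group. The comparison of Kaletha's correspondence with the usual one for $\GL(n)$, due to Oi and Tokimoto \cite{ot}, again goes through rectifiers. Recognizing a supercuspidal representation from its character on elements with $n(z)=0$ is an idea of Henniart \cite{henniart1,henniart2}, extended by Chan and Oi \cite{chanoi} to tori with sufficiently many such elements.

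We never construct the representation by induction, so there are no signs to match. The proof has three steps.
\begin{enumerate}
\item In the Kirillov model, the $\varepsilon$-factors give the action of the Weyl element. Taking a trace expresses $\theta_\pi(w)$ as an integral of $\chi(t)k(\Tr t-\Tr w)$ over the circle $t\bar t=w\bar w$, where $k$ is a truncated Fourier transform of $\aleph$ (section \ref{gg}).
\item On this circle, $\Tr t-\Tr w=(t-w)(t-\bar w)/t$. Away from $w$ and $\bar w$ the kernel varies more slowly than $\chi$, and the integral vanishes. Near $w$ and $\bar w$, Fourier inversion gives the two terms of $\Phi_{\tilde\chi}$, together with the constant (section \ref{formulas}).
\item Translation by $\sqrt\zeta$ turns the numerator of $\Phi_{\tilde\chi}$ into a multiple of $\chi+\chi^{-1}$, and uniqueness follows (section \ref{uniqueness}).
\end{enumerate}
Like \cite{adrian}, we take as known that the local Langlands correspondence exists and is a bijection. We use no explicit description of it. The results that we quote are listed in section \ref{llc}.

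The integral formula of step 1 is not new. For $\SL(2)$ it is due to Gelfand and Graev \cite[\S5]{gelfandgraev}, and Luo and Ng\^o \cite[\S4.3]{luongo} write it for $\GL(2)$ in terms of the Fourier transform in the trace variable. We include a proof, so that no character formula has to be quoted. The character values in step 2 are also classical \cite{sallyshalika,silberger,shimizu,debacker,adss}. Our contribution is the route: the short arguments of steps 2 and 3, and the observation that they prove both theorems at once.

\section{Notation and Definitions}\label{notation}

We write $\fo_F$, $\fp_F$ and $q$ for the ring of integers, its maximal ideal and the size of the residue field. The valuation $v$, with $v(F^*)=\mathbb{Z}$, and the absolute value $|x|=q^{-v(x)}$ are extended to a fixed algebraic closure, which contains all the fields considered. We write $x\sim y$ if $x=cy$ with $|c-1|<1$. This equivalence relation respects products and quotients. Fix a character $\psi$ of $F$ that is trivial on $\fp_F$ but not on $\fo_F$, and give $F$ the self-dual Haar measure.

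Write $E=F(\delta)$, where $\delta^2=\zeta$ is a unit or a uniformizer. Let $e$ be the ramification index, and let $w\mapsto\bar w$, $N$ and $\Tr$ be the conjugation, norm and trace of $E/F$. As $p$ is odd, $|a+b\delta|=\max(|a|,|b\delta|)$ for $a,b\in F$, and squaring is bijective on $1+\fp_F$ and on $1+\fp_E$. In particular $\aleph$ is trivial on $1+\fp_F$. The \emph{level} of a character of $E^*$ is the least $m\geq0$ for which it is trivial on $1+\fp_E^{m+1}$.

For $w=a+b\delta\in E^*$, put
$$n(w)=v(1-\bar w/w),\qquad\text{so that}\qquad q^{-n(w)}=\frac{|b\delta|}{\max(|a|,|b\delta|)}.$$
For $j\ge1$ we have $n(w)\geq j/e$ if and only if $w\in F^*(1+\fp_E^j)$. Thus $n$ is the depth function on $E^*/F^*$ used in \cite{adrian}.

The measure $dt=|\delta|\,da\,db$ on $E$ is self-dual for $\psi\circ\Tr$. For $\nu\in F^*$, the \emph{circle} $C_\nu=\{t\in E:Nt=\nu\}$ is empty or a coset of the compact group $C_1$. We give the circles the measures $d\sigma$ for which $dt=d\sigma\,d\nu$. Explicitly,
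\begin{equation}\label{eq:sigma}
d\sigma=|\delta|\,db/|a|\qquad\text{at points }a+b\delta\text{ with }a\neq0.
\end{equation}
Multiplication by $c\in E^*$ scales both $dt$ and $d\nu$ by $|Nc|$, so it preserves $d\sigma$.

\section{Supercuspidal Langlands parameters and the Gelfand--Graev formula}\label{gg}

In this section we recall the definition of the correspondence, transfer Adrian's formula to $E^*$, and write the character attached to a parameter as an integral.

\subsection{Local Langlands correspondence for $\GL(2,F)$}\label{llc}

We use the following standard results. Here $\mu$ runs over the characters of $F^*$, and $\pi\otimes\mu$ means $\pi\otimes(\mu\circ\det)$.

\begin{enumerate}
\item[(A)] \emph{The correspondence} (\cite{kutzko}, \cite[\S33]{bh}). There is a unique bijection $\varphi\mapsto\pi$, from irreducible two-dimensional representations of $W_F$ to supercuspidal representations of $\GL(2,F)$, such that $\varepsilon(s,\pi\otimes\mu,\psi)=\varepsilon(s,\varphi\otimes\mu,\psi)$ for all $\mu$. It is independent of $\psi$, commutes with twists and preserves conductors. The central character of $\pi$ is $\det\varphi$.

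\item[(B)] \emph{Parameters} \cite[\S\S29, 30, 34.1]{bh}. A pair $(E/F,\chi)$ is \emph{admissible} if $\chi$ does not factor through $N$ and, in case $E/F$ is ramified, neither does $\chi|_{1+\fp_E}$. Since $p$ is odd, $\chi\mapsto\varphi=\Ind_{W_E}^{W_F}\chi$ is a bijection from isomorphism classes of admissible pairs to irreducible two-dimensional representations of $W_F$. One has $\det\varphi=\aleph\cdot\chi|_{F^*}$ and
$$\varepsilon(\tfrac12,\varphi\otimes\mu,\psi)=\lambda\,\varepsilon(\tfrac12,\chi\cdot(\mu\circ N),\psi\circ\Tr),$$
where the Langlands constant $\lambda=\lambda_{E/F}(\psi)$ is a fourth root of unity.

\item[(C)] \emph{Tate's integral} \cite[\S3.2]{tate}. For a ramified character $\xi$ of $E^*$,
$$\varepsilon(\tfrac12,\xi,\psi\circ\Tr)=\sum_{j\in\mathbb{Z}}\int_{v(Nt)=j}\xi(t)^{-1}\psi(\Tr t)\,\frac{dt}{|t|},$$
and only one term of the sum is nonzero.

\item[(D)] \emph{The Kirillov model} \cite[\S2, especially Theorem 2.18]{jl}. A supercuspidal $\pi$ with trivial central character can be realized on $C_c^\infty(F^*)$ so that $\pi\smat ab01f(x)=\psi(bx)f(ax)$. The element $\omega=\smat01{-1}0$ then satisfies the local functional equation
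$$\int_{F^*}(\pi(\omega)f)\,\mu^{-1}\,d^*x=\varepsilon(\tfrac12,\pi\otimes\mu,\psi)\int_{F^*}f\mu\,d^*x .$$

\item[(E)] \emph{Characters and depth.} On the regular semisimple set, the distribution character of a supercuspidal $\pi$ is a locally constant function $\theta_\pi$ \cite[\S7]{jl}. If $\pi$ has conductor exponent $a(\pi)$, its depth is $(a(\pi)-2)/2$ \cite[Theorem 3.1]{lr}.
\end{enumerate}

\subsection{Setup}\label{setup}

Of the two natural identifications $T(F)\cong E^*/F^*$, take the one for which $2\rho(w)=w/\bar w$. The class of $w$ is represented by a matrix with eigenvalues $w$ and $\bar w$. Since $\tilde\tau$ is trivial on norms, $\tau(w/\bar w)=\tilde\tau(w)^2$. So there is a homomorphism
$$\kappa:E^*\to T(F)_{\tau\circ\rho},\qquad \kappa(w)=(wF^*,\tilde\tau(w)).$$
As $\tilde\tau|_{F^*}=\aleph$, it is surjective with kernel $N(E^*)$, and $\kappa(\bar w)=\kappa(w)^{-1}={}^s\kappa(w)$. Hence $\tilde\chi\mapsto\chi=\tilde\chi\circ\kappa$ identifies genuine characters with characters of $E^*$ that extend $\aleph$. This dictionary is Adrian's. Such a $\chi$ is unitary and satisfies $\chi(\bar w)=\chi(w)^{-1}$, and
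\begin{equation}\label{eq:Phi}
\Phi_{\tilde\chi}(w)=\frac{|w|}{|w-\bar w|}\cdot\frac{\chi(w)+\aleph(-1)\chi(\bar w)}{\tilde\tau(w-\bar w)},\qquad w\in E\setminus F.
\end{equation}

We call $\tilde\chi$ and $\chi$ \emph{regular} if $(E/F,\chi)$ is admissible. These are the characters treated in \cite{adrian}; remark \ref{sharp} shows that no larger class is possible. Let $m$ be the level of $\chi$. Since $\chi(x/\bar x)=\chi(x^2)$ and squaring is bijective on $1+\fp_E^m$ for $m\geq 1$,
\begin{equation}\label{eq:nontrivial}
\chi\text{ is nontrivial on }C_1\cap(1+\fp_E^m)\quad\text{if }m\geq1.
\end{equation}
So $\chi$ is regular if and only if either $m\ge1$, or $m=0$, $E/F$ is unramified and $\chi|_{C_1}\neq1$.

By (B), the irreducible parameters $\varphi:W_F\to\SL(2,\mathbb{C})$ are the representations $\Ind_{W_E}^{W_F}\chi$ with $\chi$ regular. The parameter determines $E$, and it determines $\chi$ up to replacement by its conjugate $\chi^{-1}$. This is the assignment $\varphi\mapsto\tilde\chi$.

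Let $\pi(E,\chi)$ be the representation attached to $\varphi$ by (A). These are exactly the supercuspidal representations of $\PGL(2,F)$. The Artin conductor of $\varphi$ is $2(m+1)$ if $e=1$, and $m+2$ if $e=2$. By (E), the depth of $\pi(E,\chi)$ is therefore
$$r=m/e.$$
From now on $\chi$ is regular and $\pi=\pi(E,\chi)$.

\subsection{The constant $\epsilon(\tilde\chi,\Delta^+,\tau)$}

Suppose that $m\geq1$. Then $x\mapsto\chi(1+x)$ is a nontrivial additive character of $\fp_E^m=(\fp_E^m\cap F)\oplus(\fp_E^m\cap F\delta)$ that is trivial on the first summand. So we may choose $\alpha\in F^*\delta$ with
\begin{equation}\label{eq:alpha}
\chi(u)=\psi(\alpha(u-\bar u))\qquad\text{for }u\in1+\fp_E^m.
\end{equation}
If $m=0$, we take $\alpha=\delta$, which is then a unit.

\begin{definition}\label{constant}
$\epsilon(\tilde\chi,\Delta^+,\tau)=\lambda\,\tilde\tau(-2\alpha)$.
\end{definition}

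For comparison only, write $\alpha=x\delta$, so that the constant is $\aleph(x)\cdot\aleph(-1)\lambda\cdot\tilde\tau(2\delta)$. In positive depth this is the phase of the constant in \cite[\S4.4]{adrian}, where $\aleph(-1)\lambda$ appears as a Weil index.

\subsection{On the trace in the Kirillov model}

The next lemma is the familiar formula for the Weyl element in the Weil representation (see \cite[\S\S1, 4]{jl} or \cite{labesse}). It can be read off from the $\varepsilon$-factors.

\begin{lemma}\label{weyl}
For $f\in C_c^\infty(F^*)$ and $x\in F^*$,
$$\pi(\omega)f(x)=\lambda\int_{E^*}\chi(t)\,\psi(\Tr t)\,f(Nt/x)\,\frac{dt}{|t|}.$$
\end{lemma}

\begin{proof}
Call the right side $f'(x)$, and put
$$G_j(\mu)=\lambda\int_{v(Nt)=j}\chi(t)\,\mu(Nt)^{-1}\,\psi(\Tr t)\,\frac{dt}{|t|}.$$
The character $\chi\cdot(\mu\circ N)$ is nontrivial on $C_1$, hence ramified. By (A), (B), (C) and the substitution $t\mapsto\bar t$, only one $G_j(\mu)$ is nonzero, and it equals $\varepsilon(\frac12,\pi\otimes\mu,\psi)$.

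By linearity we may assume that $f$ is the restriction of a character to a single coset $\{v(x)=i\}$ of $\fo_F^*$. If $f$ is a multiple $c\mu^{-1}$ of $\mu^{-1}$ on that coset, then $f'(x)=c\,\mu(x)G_{i+v(x)}(\mu)$. So $f'\in C_c^\infty(F^*)$, and
$$\int f'\mu^{-1}\,d^*x=\varepsilon(\tfrac12,\pi\otimes\mu,\psi)\int f\mu\,d^*x.$$
For every other $\mu$, both integrals vanish by orthogonality of characters of $\fo_F^*$. By (D), $f'$ and $\pi(\omega)f$ have the same Mellin transform, so they are equal.
\end{proof}

For $R>0$ and $y\in F$, put
$$k_R(y)=\int_{0<|x|\le R}\aleph(x)\,\psi(xy)\,dx.$$

\begin{proposition}[Gelfand--Graev formula]\label{ggformula}
Let $g\in\GL(2,F)$ be regular semisimple, with trace $y$ and determinant $\nu$. For all sufficiently large $R$,
$$\theta_\pi(g)=\lambda\,|\nu|^{1/2}\int_{C_\nu}\chi(t)\,k_R(\Tr t-y)\,d\sigma(t).$$
\end{proposition}

\begin{proof}
After conjugation, $g=\smat{\nu}{-y}{0}{1}\omega$. By (D) and lemma \ref{weyl}, we have $\pi(g)f(x)=\int K(x,x')f(x')\,dx'$, where
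$$K(x,x')=\lambda\,|\nu x/x'|^{1/2}\,\psi(-xy)\int_{C_{\nu xx'}}\chi(t)\,\psi(\Tr t)\,d\sigma(t).$$
This kernel is locally constant on $F^*\times F^*$, because $C_{c^2\nu'}=c\,C_{\nu'}$ for $c,\nu'\in F^*$ and the squares are open in $F^*$.

Let $\mathfrak{b}$ be the annihilator of $\{|x|\le R\}$ with respect to $\psi$. Let $P$ be the average of $\pi\smat1b01$ over $b\in\mathfrak{b}$; it is multiplication by the characteristic function of $\{|x|\le R\}$. For $j\geq 1$, let $Q$ be the average of $\pi\smat a001$ over $a\in1+\fp_F^j$. The map
$$(b,a,b')\mapsto\smat1b01\smat a001\,g\,\smat1{b'}01$$
gives coordinates on the open Bruhat cell of $\PGL(2,F)$, in which Haar measure is $|a|^{-2}\,db\,da\,db'$. So $A=PQ\pi(g)P$ is the average of $\pi$ over a compact open neighbourhood of $g$, which shrinks to $g$ as $R,j\to\infty$. Thus $A$ has finite rank, and by (E) its trace is $\theta_\pi(g)$ once $R$ and $j$ are large.

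The image of $A$ lies in the span of the characteristic functions of the cosets $S$ of $1+\fp_F^j$ in $\{0<|x|\le R\}$. Summing the diagonal entries of $A$ in this basis gives
$$\theta_\pi(g)=\sum_S\frac1{\vol(S)}\int_S\int_SK(x,x')\,dx'\,dx=\int_{0<|x|\le R}K_j(x)\,dx,$$
where $K_j(x)$ is the mean of $K(x,\cdot)$ on $x(1+\fp_F^j)$. We have $|K_j(x)|\le|\nu|^{1/2}\sigma(C_1)$. As $j\to\infty$, $K_j(x)$ tends to
$$K(x,x)=\lambda\,|\nu|^{1/2}\,\aleph(x)\int_{C_\nu}\chi(t)\,\psi(x(\Tr t-y))\,d\sigma(t),$$
where we have substituted $xt$ for $t$. Dominated convergence and Fubini's theorem finish the proof.
\end{proof}

We abbreviate $k_R$ to $k$. We need only two properties of this function.

\begin{lemma}\label{kernel}
\begin{enumerate}
\item[(a)] If $c\in\fo_F^*$, then $k(cy)=\aleph(c)k(y)$. In particular, $k(y)=k(y')$ whenever $y\sim y'$.
\item[(b)] Let $L\subset F$ be a fractional ideal, and let $\beta\in F$ be such that $y\mapsto\psi(\beta y)$ is nontrivial on $L$. If $R\geq|\beta|$, then
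$$\int_L\psi(\beta y)\,k(y)\,dy=\aleph(-\beta).$$
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), substitute $x/c$ for $x$. For (b), let $L^\perp$ be the annihilator of $L$. Since $\beta\notin L^\perp$, every $x\in-\beta+L^\perp$ satisfies $x\sim-\beta$. Integrating first over $y$, we get
$$\vol(L)\int_{-\beta+L^\perp}\aleph(x)\,dx=\vol(L)\vol(L^\perp)\,\aleph(-\beta)=\aleph(-\beta).\qedhere$$
\end{proof}

\section{Supercuspidal character formulas for $\PGL(2,F)$}\label{formulas}

We now evaluate the integral on all elliptic tori at once. If $w$ generates a quadratic extension of $F$ and $\bar w$ is its conjugate, then $\theta_\pi(w)$ denotes the value at a matrix with eigenvalues $w$ and $\bar w$.

\begin{theorem}\label{values}
Let $w$ generate a quadratic extension of $F$, and suppose that $n(w)<r$ or $n(w)=0$. If $w\notin E$, then $\theta_\pi(w)=0$. If $w\in E$, then
\begin{equation}\label{eq:values}
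\theta_\pi(w)=\lambda\,\frac{|w|}{|w-\bar w|}\,\bigl(\aleph(-\beta)\chi(w)+\aleph(\beta)\chi(\bar w)\bigr),\qquad\beta=\frac{2\alpha}{w-\bar w}\in F^*.
\end{equation}
\end{theorem}

Since $\aleph(-\beta)=\tilde\tau(-2\alpha)/\tilde\tau(w-\bar w)$, formula \eqref{eq:Phi} shows that the right side of \eqref{eq:values} is $\epsilon(\tilde\chi,\Delta^+,\tau)\,\Phi_{\tilde\chi}(w)$. Up to normalization, the sign $\aleph(\beta)$ is the genuine function $a_S$ of \cite{kaletha}.

\subsection{On a decomposition of the circle}

Put $C=C_{w\bar w}$. For $t\in C$ we have $|t|=|w|$ and
\begin{equation}\label{eq:h}
h(t):=t+\bar t-w-\bar w=\frac{(t-w)(t-\bar w)}{t}.
\end{equation}
We take $R$ large, with $R\geq|\beta|$ if $w\in E$. Proposition \ref{ggformula} then reads
\begin{equation}\label{eq:integral}
\theta_\pi(w)=\lambda\,|w|\int_C\chi(t)\,k(h(t))\,d\sigma(t).
\end{equation}
Let $M=\max(m,1)$ and $U=C_1\cap(1+\fp_E^M)$. The hypothesis on $n(w)$ gives
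\begin{equation}\label{eq:small}
|w|\,|u-1|<|w-\bar w|\qquad\text{for all }u\in U.
\end{equation}
If $w\in E$, it follows that $wU$ and $\bar wU$ are distinct cosets in $C$, and we let $C^\circ$ be the complement of their union. If $w\notin E$, we let $C^\circ=C$.

\begin{lemma}\label{arcs}
\begin{enumerate}
\item[(a)] If $t\in C^\circ$ and $u\in U$, then $h(tu)\sim h(t)$. If moreover $m=0$, then $|h(t)|=|w|$.
\item[(b)] Let $w\in E$, and put $\ell(u)=\frac12(w-\bar w)(u-\bar u)$. Then $\ell$ maps $U$ bijectively onto the fractional ideal $L=(w-\bar w)(\fp_E^M\cap F\delta)$ of $F$, and carries $d\sigma$ to $dy/|w-\bar w|$. Furthermore, $h(wu)\sim\ell(u)$ for all $u\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $w\in E$, then neither $t/w$ nor $t/\bar w$ lies in $1+\fp_E^M$. If $w\notin E$, then $w$ and $\bar w$ are conjugate over $E$, so $|t-w|=|t-\bar w|\geq|w-\bar w|$, as in Krasner's lemma. In either case, using \eqref{eq:small} in the second, $|tu-t|$ is smaller than both $|t-w|$ and $|t-\bar w|$. So each of the three factors in \eqref{eq:h} keeps its class under $\sim$ when $t$ is replaced by $tu$. If $m=0$, then $M=1$ and $n(w)=0$, and the same observations give $|t-w|=|t-\bar w|=|w|$.

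(b) The elements of $U$ are the $u=a+b\delta$ for which $b\delta\in\fp_E^M$ and $a$ is the square root of $1+(b\delta)^2$ in $1+\fp_F$. Since $\ell(u)=(w-\bar w)b\delta$, the first assertions follow from \eqref{eq:sigma}. Finally,
$$h(wu)=\ell(u)+(a-1)(w+\bar w).$$
Here $|a-1|=|b\delta|^2$ and $|b\delta|\le|u-1|$. By \eqref{eq:small}, the second summand is smaller than the first in absolute value, unless $u=1$, when both vanish.
\end{proof}

\subsection{On the proof of theorem \ref{values} in positive depth}

Let $m\geq1$. By lemmas \ref{arcs}(a) and \ref{kernel}(a), $k\circ h$ is constant on each coset of $U$ in $C^\circ$. By \eqref{eq:nontrivial}, $\chi$ is nontrivial on $U$. So $C^\circ$ contributes nothing to \eqref{eq:integral}, which settles the case $w\notin E$.

Let $w\in E$. By \eqref{eq:alpha}, $\chi(u)=\psi(\beta\ell(u))$ for $u\in U$. In particular $y\mapsto\psi(\beta y)$ is nontrivial on $L$. Lemmas \ref{arcs}(b) and \ref{kernel} give
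$$\int_{wU}\chi(t)\,k(h(t))\,d\sigma(t)=\frac{\chi(w)}{|w-\bar w|}\int_L\psi(\beta y)\,k(y)\,dy=\frac{\aleph(-\beta)\chi(w)}{|w-\bar w|}.$$
Exchanging $w$ and $\bar w$ fixes $h$ and changes the sign of $\beta$, so it gives the integral over $\bar wU$. Adding the two proves \eqref{eq:values}.\qed

\subsection{On the proof of theorem \ref{values} in depth zero}

Let $m=0$. Then $E/F$ is unramified, $\aleph$ is trivial on $\fo_F^*$, and $n(w)=0$. If $C$ is empty, then $w\notin E$ and $\theta_\pi(w)=0$. Otherwise $|w|\in|E^*|=|F^*|$. The theorem is unaffected by scaling $w$ by $F^*$, so we may assume that $|w|=|w-\bar w|=1$.

Since $\chi$ is nontrivial on $C_1$, we may replace $k$ by $k-k(1)$ in \eqref{eq:integral}. This function vanishes on $\fo_F^*$, by lemma \ref{kernel}(a). By lemma \ref{arcs}(a), $C^\circ$ again contributes nothing, which settles the case $w\notin E$.

If $w\in E$, then $L=\fp_F$, $\beta$ is a unit, and $\chi$ is trivial on $U$. The integral over $wU$ is
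$$\chi(w)\int_{\fp_F}(k(y)-k(1))\,dy=\chi(w)\int_{\fo_F}\psi(\beta y)\,(k(y)-k(1))\,dy=\aleph(-\beta)\chi(w),$$
by lemma \ref{kernel}(b) and because $\int_{\fo_F}\psi(\beta y)\,dy=0$. Adding the integral over $\bar wU$ proves \eqref{eq:values}.\qed

\section{On whether two supercuspidal representations can share a character formula}\label{uniqueness}

Write $\epsilon=\epsilon(\tilde\chi,\Delta^+,\tau)$, and let $A_\chi(w)=\chi(w)+\aleph(-1)\chi(\bar w)$ be the numerator in \eqref{eq:Phi}. Since $\bar\delta=-\delta$ and $\chi(-1)=\aleph(-1)$,
\begin{equation}\label{eq:cosine}
A_\chi(\delta w)=\chi(\delta)\bigl(\chi(w)+\chi(w)^{-1}\bigr).
\end{equation}
In particular $\Phi_{\tilde\chi}(\delta)\neq0$. Put $H=F^*(1+\fp_E)$, so that $n(w)=0$ if and only if $w\notin H$. Note that $\delta\notin H$ and $\delta^2\in H$. If $E/F$ is ramified, then $H$ is the kernel of $\eta\circ N$ and has index $2$. If $E/F$ is unramified, then $E^*/H$ is cyclic of order $q+1$.

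\begin{proposition}\label{unique}
Let $\pi'$ be a supercuspidal representation of $\PGL(2,F)$ and let $\epsilon'\neq0$. Suppose that $\theta_{\pi'}(w)=\epsilon'\,\Phi_{\tilde\chi}(w)$ for all $w\in E^*$ with $n(w)=0$. Then either $(\epsilon',\pi')=(\epsilon,\pi)$, or $E/F$ is ramified and $(\epsilon',\pi')=(-\epsilon,\pi\otimes\eta)$.
\end{proposition}

\begin{proof}
Write $\pi'=\pi(E',\chi')$. Since $\theta_{\pi'}(\delta)\neq0$, theorem \ref{values} applied to $\pi'$ shows that $E'=E$. The same theorem then shows that $A_{\chi'}$ and $A_\chi$ are proportional outside $H$. By \eqref{eq:cosine}, the functions $\chi'+\chi'^{-1}$ and $\chi+\chi^{-1}$ are proportional outside $\delta H$. Both take the value $2$ at $1$, so they are equal there. Hence
\begin{equation}\label{eq:pointwise}
\chi'(w)\in\{\chi(w),\chi(w)^{-1}\}\qquad\text{for all }w\notin\delta H.
\end{equation}
The group $H$ is not a union of two proper subgroups, and replacing $\chi'$ by $\chi'^{-1}$ does not change $\pi'$. So we may assume that $\chi'=\chi$ on $H$.

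If $E/F$ is ramified, it follows that $\chi'$ is $\chi$ or $\chi\cdot(\eta\circ N)$. Thus $\pi'$ is $\pi$ or $\pi\otimes\eta$.

If $E/F$ is unramified, let $wH$ generate $E^*/H$. It differs from $\delta H$, as $q+1>2$. The character $\chi'/\chi$ is constant on $wH$. So by \eqref{eq:pointwise}, either $\chi'=\chi$ on all of $wH$, or $\chi'=\chi^{-1}$ on all of $wH$. The set $wH$ generates $E^*$, so $\chi'=\chi^{\pm1}$ and $\pi'=\pi$.

In each case, evaluating at $\delta$ gives the stated value of $\epsilon'$.
\end{proof}

\begin{proof}[Proof of theorems \ref{main1} and \ref{main2}]
If $n(z)\le r/2$, then $n(z)<r$ or $n(z)=0$. So $\pi=\pi(E,\chi)$ satisfies \eqref{eq:main}, by theorem \ref{values}. Since $\epsilon\neq-\epsilon$, proposition \ref{unique} shows that no other supercuspidal representation does, even on the elements with $n(z)=0$. The constant is forced to be $\theta_\pi(\delta)/\Phi_{\tilde\chi}(\delta)$. As $\delta F^*$ is the unique element of order $2$ in $T(F)$, this quotient does not depend on the choices of $\psi$, $\delta$ and $\alpha$. This proves (i).

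Thus $\pi(\tilde\chi)=\pi(E,\chi)$, which is by definition the image of $\varphi$ under the local Langlands correspondence. This proves theorem \ref{main2}. It also proves (ii), since every supercuspidal representation of $\PGL(2,F)$ is some $\pi(E,\chi)$.

For (iii), proposition \ref{unique} leaves only the case in which $E/F$ is ramified, and only the pair $(-\epsilon,\pi\otimes\eta)$. The representation $\pi\otimes\eta$ also has depth $r=m/2$. Its character on $E\setminus F$ equals $-\theta_\pi$ outside $H$ and $\theta_\pi$ inside $H$. So this pair solves \eqref{eq:main} if and only if $A_\chi$ vanishes on
$$\{w\in E^*:0<n(w)\le r/2\}.$$
If $r=1/2$, that set is empty. If $r>1/2$, then $m\geq2$, and the set contains the coset $(1+\delta)(1+\fp_E^m)$, on which $n=1/2$. The character $\chi^2$ is not constant on this coset, so $A_\chi=\chi^{-1}(\chi^2+\aleph(-1))$ does not vanish identically there.
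\end{proof}

\begin{remark}\label{sharp}
The comparison of $\chi'$ with $\chi$ in proposition \ref{unique} uses only the regularity of $\chi'$. So let $\tilde\chi$ be any genuine character for which a nonzero multiple of $\Phi_{\tilde\chi}$ agrees with a supercuspidal character where $n(z)=0$. Then $\chi$ is a regular character, possibly multiplied by $\eta\circ N$, and hence is itself regular. The regularity hypothesis in theorem \ref{main1} is therefore necessary as well as sufficient.
\end{remark}

\end{document}
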